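\documentclass[letterpaper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\kk}{\Bbbk}
\newcommand{\p}{\partial}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hV}{\widehat{\mathcal{V}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Mul}{Mul}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Res}{Res}
\newcommand{\id}{\mathrm{id}}
\newtheorem{Itheorem}{Theorem}
\renewcommand{\theItheorem}{\Alph{Itheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
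\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The deformation complex of a vertex algebra is its center}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove the chiral analogue of Deligne's conjecture. The deformation complex of a dg vertex algebra, equipped with its cup product, is the universal homotopy vertex algebra acting on it, and brace operations make it an $\E_1$-algebra in homotopy vertex algebras. In general the statement takes place in an enlarged category that accommodates the infinite products in the complex. For affine, Virasoro and W-algebras, the normalized complex gives an $\E_1$-algebra without any enlargement. We also show that the form of the conjecture proposed by Tamarkin, read as the existence of a minimal homotopy c-Gerstenhaber model, is false.
\end{abstract}
\maketitle
\tableofcontents

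\section{Introduction}

The cup product and the bracket on the Hochschild cohomology of an associative algebra $A$ come from an $\E_2$-algebra structure on cochains. This is Deligne's conjecture. J.~Lurie explains it by a universal property \cite[Section 5.3]{HA}: the Hochschild complex is the center of $A$, the universal associative algebra acting on $A$, and composition of actions makes it an $\E_1$-algebra in associative algebras.

The corresponding question for chiral algebras was raised by D.~Tamarkin in his ICM address \cite{Tam02}. He constructed the deformation complex of a chiral algebra, together with a $*$-Lie bracket and a cup product. He stated that the cohomology is a c-Gerstenhaber algebra, i.e.\ a Poisson vertex algebra with bracket of degree $-1$, and conjectured that the complex carries such a structure up to homotopy. The question reappeared in field theories on $\mathbb{C}\times\mathbb{R}$. K.~Costello, T.~Dimofte and D.~Gaiotto proposed that bulk operators are recovered as the derived center of a boundary vertex algebra \cite{CDG}. K.~Zeng formulated the resulting expectation that a chiral Hochschild complex carries a higher vertex algebra structure which includes the product along $\mathbb{R}$ \cite{Zen}. Mathematically, such a structure is an $\E_1$-algebra in homotopy vertex algebras.

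The Lie-theoretic structure of the deformation complex was developed in \cite{BDHK,DHK}, and A.~Z.~Khan recently showed that it is not formal for free commutative vertex algebras \cite{Kha}. To our knowledge, no coherent compatibility between the bracket and the cup product has been constructed. There are two difficulties. First, vertex algebras are not the algebras over a dg operad, since the orders of their poles are not bounded in advance. Second, the deformation complex is built from infinite products, and its $\lambda$-bracket need not be polynomial in $\lambda$ \cite{DHK}.

We deal with both by studying a vertex algebra $V$ through the Lie algebras $(R\otimes V)/\p(R\otimes V)$, where $R$ ranges over vertex algebras. In Proposition \ref{natural} we show that chiral operations are exactly the operations on these spaces that are natural in $R$. This leads to an $\infty$-operad $\hV$ of generalized homotopy vertex algebras, which contains all dg vertex algebras and their deformation complexes. Its full suboperad $\cV$ of homotopy vertex algebras is a symmetric monoidal $\infty$-category, whose product extends the usual tensor product (Theorem \ref{tensor}). In this setting we prove the conjecture.

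\begin{Itheorem}[Theorem \ref{main}]
Let $V$ be any dg vertex algebra. Its deformation complex $\cZ(V)$, equipped with the cup product, is the universal object of $\hV$ acting on $V$. It is an $\E_1$-algebra in $\hV$, and $V$ is a module over it. The multiplication is given by chiral braces, and the commutator of the first brace is Tamarkin's $*$-Lie bracket.
\end{Itheorem}

For the standard examples one does not need to leave $\cV$. The class of vertex algebras of PBW type, defined in Section \ref{examples}, contains the universal affine, Virasoro and W-algebras at all levels.

\begin{Itheorem}[Corollary \ref{pbwcor}]
Let $V$ be a unital vertex algebra of PBW type. Its normalized deformation complex is quasi-isomorphic to an $\E_1$-algebra in the symmetric monoidal $\infty$-category $\cV$. If $V$ is augmented, then its augmentation ideal has a center in $\cV$ in the sense of Lurie, computed by the deformation complex.
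\end{Itheorem}

Over a field of characteristic $0$, an $\E_2$-algebra can be converted into a homotopy Gerstenhaber algebra. The chiral version of this last step fails. Tamarkin does not define homotopy c-Gerstenhaber algebras, and we use the direct analogue of the usual definition, recalled in Appendix \ref{app}.

\begin{Itheorem}[Corollary \ref{false}]
Let $A$ be the free commutative vertex algebra over $\mathbb{C}$ on $N\geq6$ generators. No minimal homotopy c-Gerstenhaber structure extending the product and bracket of chiral polyvector fields recovers the deformation dg Lie algebra of $A$.
\end{Itheorem}

The technique of obtaining the multiplication from an object that represents formal automorphisms is due to Tamarkin, for $d$-algebras \cite{Tam00}. S.~Farr identified such representing objects with Lurie's centralizers for algebras over suitable Koszul operads \cite{Far}, and Section \ref{center} uses this technique. Maurer--Cartan elements in tensor products of chiral algebras were studied by Z.~Gui, S.~Li and Zeng \cite{GLZ}. Theorem C combines Khan's theorem with a chiral version of the obstruction argument of \cite{Tam98}. Another model of the derived center is given by endomorphisms of the vacuum module, see \cite{CDG,Zen} and, in the language of factorization categories, \cite{But}. We do not compare it with the deformation complex here.

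\medskip
\textbf{Conventions.} We work over a field $\kk$ of characteristic $0$, with cohomological grading and Koszul signs. All chiral algebras and operations are translation invariant on the affine line. A $\p$-module is a graded $\kk[\p]$-module, and $h(M)=M/\p M$. Tensor products are over $\kk$, with $\p$ acting by the Leibniz rule.

Vertex algebras are non-unital unless stated otherwise, and $V^+=\kk\mathbf{1}\oplus V$ is the unitalization. We put $V\boxtimes W=V\oplus W\oplus(V\otimes W)$, so that $(V\boxtimes W)^+=V^+\otimes W^+$. For a vertex algebra $V$, the space $h(V)$ is a Lie algebra under $a_{(0)}b$.

\section{Background}

\subsection{Deformation theory of vertex algebras}

We recall the operations of A.~Beilinson and V.~Drinfeld \cite{BD} in the coordinates of \cite{BDHK}, up to the substitution $z_i\mapsto-z_i$.

Let $\Lambda_n=\kk[\lambda_1,\dots,\lambda_n]$, a free $\p$-module with $\p=\sum\lambda_i$. Let $\cO_n=\kk[z_i-z_j]$ act on it through $z_i=\p/\p\lambda_i$. Let $\cD_n$ be the algebra of $\p$-linear endomorphisms of $\Lambda_n$ generated by $\cO_n$ and the $\lambda_i$. For a partition $\pi$ of $\{1,\dots,n\}$, let $\cO_\pi$ be obtained from $\cO_n$ by inverting $z_i-z_j$ whenever $i\ne j$ lie in the same block. For $\p$-modules $V_i$ and $T$, set
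\begin{equation}\label{ops}
P_\pi(V_1,\dots,V_n;T)=\Hom_{\cD_n}\bigl(V_1\otimes\dots\otimes V_n\otimes\cO_\pi,\ h(\Lambda_n\otimes T)\bigr),
\end{equation}
where $\lambda_i$ acts on the source by $-\p_{V_i}-\p/\p z_i$. If $\pi$ has one block, these are the \textbf{chiral operations} $P^{\mathrm{ch}}$. If all blocks are singletons, they are the \textbf{$*$-operations} $P^*$.

Let $X$ be an element of \eqref{ops} and let $X'\in P^{\mathrm{ch}}(W_1,\dots,W_p;V_1)$. Denote the variables of $X'$ by $\kappa_a$ and $t_a$, put $y_a=t_a-t_p$, and identify $h(\Lambda_p\otimes V_1)$ with $V_1[\kappa_1,\dots,\kappa_{p-1}]$. If $g$ is a function of $y$ and $f=\sum_\alpha y^\alpha f_\alpha(t_p,z_2,\dots,z_n)$ is regular along $y=0$, the composite is given by
\begin{equation}\label{comp}
(X\circ_1X')(w\otimes v\otimes gf)=\sum_\alpha X\bigl(X'(w\otimes y^\alpha g)\otimes v\otimes f_\alpha\bigr)\Big|_{\lambda_1=\kappa_1+\dots+\kappa_p}.
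\end{equation}
A vertex algebra is a Lie algebra with respect to chiral operations. Its bracket is
\begin{equation}\label{bracket}
v\otimes w\otimes f\longmapsto \Res_y e^{\lambda_1y}f(y)\,Y(v,y)w,\qquad y=z_1-z_2 .
\end{equation}

For a module $M$ over a dg vertex algebra $V$, with a compatible action of $\p$, the Chevalley--Eilenberg formula defines a differential on
\[
C^*(V,M)=\prod_{n\geq0}P^{\mathrm{ch}}(V[1],\dots,V[1];M)^{\Sigma_n},
\]
where the factor with $n=0$ is $h(M)$.

\begin{definition}
The \textbf{deformation complex} of $V$ is the functor $\cZ(V)\colon S\mapsto C^*(V,S\otimes V)$ on $\p$-modules.
\end{definition}

Its value on $\kk$, shifted by one, is the deformation dg Lie algebra of \cite{BDHK}. Its value on $\kk[\p]$ is the basic complex of \cite{DHK}. Tamarkin records the dependence on $S$ by a pro-object.

\subsection{Chiral operations as natural transformations}

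A \textbf{test module} is a $\p$-module of at most countable dimension, concentrated in degree $0$. A \textbf{test algebra} is a vertex algebra whose underlying $\p$-module is a test module. A \textbf{generalized module} is a $\kk$-linear functor from test modules to graded vector spaces. We regard a $\p$-module $V$ as the generalized module
\[
V(S)=h(S\otimes V).
\]
Formulas \eqref{ops} and \eqref{comp} make sense for a generalized module $T$, with $T(\Lambda_n)$ in place of $h(\Lambda_n\otimes T)$.

Let $\pi$ have blocks $I_1,\dots,I_k$, and write $j(i)$ for the index of the block containing $i$.

\begin{proposition}\label{natural}
For $\p$-modules $V_i$ and a generalized module $T$, the space $P_\pi(V_1,\dots,V_n;T)$ is canonically isomorphic to the space of maps
\[
V_1(R_{j(1)})\otimes\dots\otimes V_n(R_{j(n)})\longrightarrow T(R_1\otimes\dots\otimes R_k)
\]
that are natural in the test algebras $R_1,\dots,R_k$. The isomorphism respects permutations and composition. It takes \eqref{bracket} to the Lie bracket of $h(R\otimes V)$.
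\end{proposition}

\begin{proof}
Put $R=R_1\otimes\dots\otimes R_k$. Call $F\in R[[z_1,\dots,z_n]]$ covariant if $\p F=\sum_i\p F/\p z_i$. Such a series defines a $\p$-linear map
\[
c_F\colon\Lambda_n\to R,\qquad q\mapsto \bigl(q(\p/\p z)F\bigr)(0).
\]
We have $c_{gF}=c_F\circ g$ for $g\in\cO_n$, and $c_{\p F/\p z_i}=c_F\circ\lambda_i$. For $r_i\in R_{j(i)}$, locality shows that $\mu(r)=Y(r_1,z_1)\cdots Y(r_n,z_n)\mathbf{1}$ is the expansion of a product $fF$, with $f\in\cO_\pi$ and $F$ covariant. For $X\in P_\pi$ define
\begin{equation}\label{tilde}
\widetilde X(r_1\otimes v_1,\dots,r_n\otimes v_n)=T(c_F)\,X(v_1\otimes\dots\otimes v_n\otimes f).
\end{equation}
This is independent of the factorization because $X$ is $\cO_n$-linear. It vanishes on $\p(r_i\otimes v_i)$ because $X$ commutes with $\lambda_i$. It is natural and equivariant. For \eqref{bracket} it gives $\Res_y Y(r_1,y)r_2\otimes Y(v_1,y)v_2$, as claimed.

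For compatibility with \eqref{comp}, write $\mu(s_1,\dots,s_p)=gF'$ and $\mu(s,r_2,\dots,r_n)=gfF$, with $f$ regular along $y=0$. If $X'(w\otimes g)=\sum_\beta\kappa^\beta u_\beta$, then $\widetilde{X'}(s\otimes w)=\sum_\beta c_{F'}(\kappa^\beta)\otimes u_\beta$. Associativity of the operator product gives
\[
\mu\bigl(c_{F'}(\kappa^\beta),r_2,\dots,r_n\bigr)=\p_y^\beta(fF)\big|_{y=0}
=\sum_{\alpha\le\beta}\frac{\beta!}{(\beta-\alpha)!}\,f_\alpha\,\p_y^{\beta-\alpha}F\big|_{y=0}.
\]
On the other hand, $X'(w\otimes y^\alpha g)=\sum_\beta\frac{\beta!}{(\beta-\alpha)!}\kappa^{\beta-\alpha}u_\beta$. Substituting both into \eqref{tilde} shows that $\widetilde X\circ_1\widetilde{X'}$ is the transformation attached to $X\circ_1X'$.

It remains to prove bijectivity. Both sides take colimits in each $V_i$ to limits, so we may assume that $V_i=\kk[\p]$, in which case $V_i(R)=R$. The source in \eqref{ops} is then $\cD_n\otimes_{\cO_n}\cO_\pi$. Let $\delta=\prod(z_i-z_{i'})^2$, the product over pairs $i<i'$ in a common block. An operation $X$ is the same as a sequence $x_N=X(\delta^{-N})\in T(\Lambda_n)$ with $x_N=\delta x_{N+1}$.

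Let $\mathfrak{F}_{j,N}$ be the free vertex algebra on generators $a_i$, $i\in I_j$, which are mutually local of order $2N$ \cite{Roi}. Put $\mathfrak{F}_N=\bigotimes_j\mathfrak{F}_{j,N}$, and let $\mathfrak{F}_N^{\mathrm{ml}}$ be the summand that has degree one in every $a_i$. The covariant series $\delta^N\mu(a)$ defines a map $c_N\colon\Lambda_n\to\mathfrak{F}^{\mathrm{ml}}_N$. We check that it is an isomorphism, which is a special case of M.~Roitman's description of free vertex algebras.

The target is spanned by the coefficients of the expansions of $\mu(a)$ in all orders. Since $\delta$ is homogeneous, each is a finite combination of coefficients of $\delta^N\mu(a)$. So $c_N$ is onto. For injectivity take a positive definite even lattice with basis $\alpha_i$, such that for $i\neq i'$ the product $(\alpha_i,\alpha_{i'})$ is $-2N$ within a block and $0$ otherwise. The map $a_i\mapsto e^{\alpha_i}$ to the lattice vertex algebra sends $\delta^N\mu(a)$ to
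\[
\pm\prod_i\exp\Bigl(\sum_{m>0}\alpha_i(-m)z_i^m/m\Bigr)e^{\alpha_1+\dots+\alpha_n},
\]
whose coefficients are linearly independent.

Every tuple $(r_i)$ is the image of $(a_i)$ for large $N$. A natural transformation $\psi$ is therefore determined by the elements $\psi_N=\psi(a_1,\dots,a_n)\in T(\mathfrak{F}_N)$. Let $\sigma$ rescale the $a_i$ by distinct primes $p_i$, and let $p=\prod p_i$. Naturality and multilinearity give $T(\sigma-p)\psi_N=0$. Since $\sigma-p$ is invertible on the graded complement of $\mathfrak{F}^{\mathrm{ml}}_N$, we get $\psi_N=T(c_N)x_N$ for a unique $x_N$. The projection $\mathfrak{F}_{N+1}\to\mathfrak{F}_N$ takes $c_{N+1}$ to $c_N\circ\delta$, so $x_N=\delta x_{N+1}$. Thus $\psi=\widetilde X$ for a unique $X$.
\end{proof}

\begin{lemma}\label{exact}
Let $V_1,\dots,V_n$ be complexes of free $\p$-modules.
\begin{enumerate}
\item For every generalized module $T$, the functor $N\mapsto\Hom_{\cD_n}(V_1\otimes\dots\otimes V_n\otimes N,T(\Lambda_n))$ on $\cD_n$-modules is exact.
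\item If a map $T\to T'$ of complexes of generalized modules is a quasi-isomorphism on free test modules, then it induces a quasi-isomorphism on $P_\pi(V_1,\dots,V_n;-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By freeness, the functor in (1) is a product of shifts of $\Hom_{\cO_n}(-,T(\Lambda_n))$. Write $\Lambda_n=\kk[\p]\otimes J$, where $J=\kk[\lambda_1,\dots,\lambda_{n-1}]$ is the injective hull of $\kk$ over $\cO_n$. The functor $T(\kk[\p]\otimes-)$ on vector spaces is additive, hence exact. For a finitely generated $\cO_n$-module $N$, a finite presentation gives
\[
\Hom_{\cO_n}(N,T(\Lambda_n))=T\bigl(\kk[\p]\otimes\Hom_{\cO_n}(N,J)\bigr),
\]
which is exact in $N$. By Baer's criterion, $T(\Lambda_n)$ is injective.

For (2), each $V_i$ is an extension of its shifted coboundaries by its cocycles. Both are free, since $\kk[\p]$ is a principal ideal domain. This reduces us to $V_i=\kk[\p]$. Then $P_\pi$ is the limit of a tower of copies of $T(\Lambda_n)$ with transition map $\delta$. This map is surjective, because $\delta$ is surjective on $J$. Such limits preserve quasi-isomorphisms.
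\end{proof}

\subsection{Homotopy vertex algebras}

\begin{definition}
A \textbf{generalized homotopy vertex algebra} is a complex $V$ of generalized modules, together with an $L_\infty$-structure on the complex $V(R)$ that is natural in the test algebra $R$. It is a \textbf{homotopy vertex algebra} if $V$ is a complex of free $\p$-modules.
\end{definition}

By Proposition \ref{natural}, a homotopy vertex algebra is an $L_\infty$-algebra with respect to chiral operations; compare \cite{FG,MS}. Freeness ensures that these operations have their derived meaning. Every dg vertex algebra is a generalized homotopy vertex algebra.

For generalized homotopy vertex algebras $V_1,\dots,V_k,T$, put
\[
\g(V_1,\dots,V_k;T)=\prod_{n\geq1}\Nat_{R_1,\dots,R_k}\Bigl(\Sym^n\bigl(\textstyle\bigoplus_jV_j(R_j)[1]\bigr),\ T(R_1\boxtimes\dots\boxtimes R_k)\Bigr).
\]
Convolution makes this an $L_\infty$-algebra, complete for the filtration by $n$. Its Maurer--Cartan elements are the natural $L_\infty$-morphisms
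\[
V_1(R_1)\times\dots\times V_k(R_k)\longrightarrow T(R_1\boxtimes\dots\boxtimes R_k).
\]
Naturality for the maps $0\to R_j\to0$ shows that a component takes values in the summand $T(\bigotimes R_j)$, where $j$ runs over those indices for which $V_j$ occurs among the inputs. If the $V_j$ are $\p$-modules, the components are therefore described by Proposition \ref{natural}.

For a complete filtered $L_\infty$-algebra $\g=F^1\g$, let $\MC_\bullet(\g)=\MC(\g\,\widehat\otimes\,\Omega_\bullet)$, where $\Omega_\bullet$ denotes polynomial forms on simplices. We use three standard facts.
\begin{enumerate}
\item[(a)] $\MC_\bullet(\g)$ is a Kan complex, and a strict morphism that is surjective on every $F^n$ induces a Kan fibration \cite{Get}.
\item[(b)] A filtered $L_\infty$-morphism whose linear part is a quasi-isomorphism on every $F^n$ induces a homotopy equivalence \cite[Theorem 1.1]{DR}. By completeness it suffices to check this on the associated graded.
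\item[(c)] $\MC_\bullet(\g)$ naturally contains a homotopy equivalent subcomplex $\gamma_\bullet(\g)$. Its $p$-simplices are in natural bijection with the Maurer--Cartan elements of the transferred structure on $\g\otimes C^*(\Delta^p)$, where $C^*$ denotes normalized cochains \cite{Get,Ban}.
\end{enumerate}

Define $\Mul(V_1,\dots,V_k;T)=\MC_\bullet\,\g(V_1,\dots,V_k;T)$. To compose, evaluate the outer morphism on $\boxtimes$-products of test algebras and compose $L_\infty$-morphisms $\Omega_\bullet$-linearly, as in \cite{DHR}. This gives a colored operad enriched in Kan complexes, with a unique nullary operation of each color. Its operadic nerve is an $\infty$-operad $\hV$ \cite[Proposition 2.1.1.27]{HA}. Let $\cV\subset\hV$ be the full suboperad of homotopy vertex algebras.

\subsection{Tensor products}

If $V$ and $W$ are dg vertex algebras, then $V(R)$ and $W(S)$ commute inside $(V\boxtimes W)(R\boxtimes S)$. The two inclusions thus define an element $u_0\in\Mul(V,W;V\boxtimes W)$.

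\begin{theorem}\label{tensor}
The $\infty$-operad $\cV$ is a symmetric monoidal $\infty$-category with unit $0$. The tensor product of $V$ and $W$ has underlying $\p$-module $V\oplus W\oplus(V\otimes W)$. If $V$ and $W$ are dg vertex algebras, then $u_0$ exhibits $V\boxtimes W$ as their tensor product.
\end{theorem}

The proof reduces to algebras with zero product, where it rests on a Cousin resolution of the kind used in \cite[Chapter 3]{BD}.

\begin{lemma}\label{kunneth}
Let $V,W,U_1,\dots,U_m$ be complexes of free $\p$-modules, regarded as vertex algebras with zero product. Let $T$ be a complex of generalized modules. Composition with $u_0$,
\[
\rho\colon\g(V\boxtimes W,U_1,\dots,U_m;T)\longrightarrow\g(V,W,U_1,\dots,U_m;T),
\]
is a quasi-isomorphism in each polynomial multidegree in $V,W,U_1,\dots,U_m$.
\end{lemma}

\begin{proof}
Fix a set $I$ of letters from $V$, a set $I'$ of letters from $W$, and sets of letters from the $U_j$, with $n$ letters in all. Let $\pi$ be the corresponding partition. An edge is a pair $e=(i,i')\in I\times I'$, and we write $z_e=z_i-z_{i'}$. Form the tensor product over $\cO_\pi$ of two-term complexes
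\[
\cK=\bigotimes_e\Bigl(\cO_\pi[z_e^{-1}]\to\cO_\pi[z_e^{-1}]/\cO_\pi\Bigr).
\]
It is a sum of $\cD_n$-modules $\cK_M$ indexed by sets $M$ of edges. For $e\in M$, the function $z_e$ acts locally nilpotently on $\cK_M$. If two distinct edges $e,e'$ share a letter, then $z_e-z_{e'}$ is a unit of $\cO_\pi$. Hence $\cK_M=0$ unless $M$ is a matching.

The map $\cO_\pi\to\cK$ is a quasi-isomorphism. Indeed, adding one edge $e$ at a time, it suffices to see that $z_e$ acts injectively on the term attached to a matching $M$ of earlier edges. If $e$ shares a letter with an edge of $M$, then $z_e$ is a unit plus a locally nilpotent operator. Otherwise $z_e$ and the $z_{e'}$, $e'\in M$, are part of a system of linear coordinates, so injectivity holds before localizing, and hence after.

Apply the exact functor $\Phi$ of Lemma \ref{exact}(1), formed with our $n$ letters. We obtain a quasi-isomorphism $\Phi(\cK)\to\Phi(\cO_\pi)=P_\pi$, and it remains to identify its source.

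The only non-zero bracket of $V\boxtimes W$ is $b\in P^{\mathrm{ch}}(V,W;V\otimes W)$. It kills polynomials in $y$, and
\[
b(v\otimes w\otimes y^{-l-1})=\tfrac1{l!}(\lambda+\p)^lv\otimes w .
\]
So it induces an isomorphism $V\otimes W\otimes\kk[y^{\pm1}]/\kk[y]\cong(V\otimes W)[\lambda]$. Consider the operations that have one input $V\otimes W$ for each edge of $M$, and one input for each unmatched letter, with all inputs from $V\boxtimes W$ in one block. By \eqref{comp}, applying $b$ along the edges of $M$ identifies the source of $\Phi(\cK_M)$ with the direct image of the source of these operations along the subspace $\{z_e=0,\ e\in M\}$. The common kernel of these $z_e$ on $T(\Lambda_n)$ is $T(\Lambda_{n-|M|})$, by the exactness of $T(\kk[\p]\otimes-)$. The adjunction between direct image and this kernel shows that $X\mapsto X\circ(b)_{e\in M}$ identifies these operations with $\Phi(\cK_M)$.

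Under this identification, precomposition with $b$ in the slot $e$ is the map $\Phi(\cK_M)\to\Phi(\cK_{M\setminus e})$. After shifting the inputs, $b$ has degree one, so the signs are those of the tensor product defining $\cK$. By \eqref{tilde}, the map $\Phi(\cK_\emptyset)\to\Phi(\cO_\pi)$ is composition with $u_0$. Taking invariants under permutations of the letters therefore yields $\rho$ in the given multidegree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tensor}]
Let $V,W\in\cV$ and $E=V\oplus W\oplus(V\otimes W)$. Give $V$ and $W$ weight $1$, and $V\otimes W$ weight $2$. The defect of an operation is its total input weight minus its output weight. We view $L_\infty$-structures as codifferentials, and morphisms as coalgebra maps. Let $D$ be the codifferential of $V(R)\times W(S)$. Its part $D_0$ of defect $0$ is the internal differential. Let $Q_0$ be the structure on $E$ obtained as the $\boxtimes$-product of the underlying complexes with zero product.

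We construct $Q=Q_0+Q_1+\cdots$ and $u=u_0+u_1+\cdots$, graded by defect, such that $\alpha=Q^2$ and $\beta=Qu-uD$ vanish. Let $A_d$ be the complex of operations on $E$ of defect $d\ge1$, with differential $[Q_0,-]$. Let $B_d$ be the defect $d$ part of $\g(V,W;E)$, formed with $D_0$ and $Q_0$ and twisted by $u_0$. Composition with $u_0$ is a chain map $A_d\to B_d$. Filter both sides by the output weight. On the two graded pieces we obtain the map of Lemma \ref{kunneth}, for $T=V\oplus W$ and for $T=V\otimes W$. So the cone of $A_d\to B_d$ is acyclic.

Suppose that $\alpha$ and $\beta$ vanish in defect less than $d$. The identities $[Q,\alpha]=0$ and $Q\beta+\beta D=\alpha u$ show that $(\alpha_d,\beta_d)$ is a cocycle in this cone. Changing the components of $(Q,u)$ of defect $d$ changes it by an arbitrary coboundary, so we can make it vanish. Only finitely many defects occur in each arity, and the induction produces $Q$ and $u$. For dg vertex algebras, we may instead take $E=V\boxtimes W$ and $u=u_0$.

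Now let $U_1,\dots,U_m\in\cV$ have weight $1$, and let $T\in\hV$. Composition with $u$ is a strict morphism
\begin{equation}\label{restr}
\g(E,U_1,\dots,U_m;T)\longrightarrow\g(V,W,U_1,\dots,U_m;T).
\end{equation}
Filter both sides by total input weight, which defines the same topology as arity. The associated graded map is that of Lemma \ref{kunneth}. Hence \eqref{restr} is a quasi-isomorphism, and by (b) it induces a homotopy equivalence of multimorphism spaces. We also have $\Mul(0,U_1,\dots,U_m;T)=\Mul(U_1,\dots,U_m;T)$. Thus $u$ and the nullary operation into $0$, padded by identities, are coCartesian morphisms. Their composites give coCartesian lifts of all active maps.
\end{proof}

\section{The chiral center}\label{center}

\subsection{The universal action}

Let $V$ be a dg vertex algebra. Proposition \ref{natural}, applied with $T=S\otimes V$, identifies the deformation complex with a complex of natural Chevalley--Eilenberg cochains of ordinary dg Lie algebras,
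\begin{equation}\label{Z}
\cZ(V)(S)=\prod_{n\geq0}\Nat_R\bigl(\Sym^n(V(R)[1]),\ V(S\otimes R^+)\bigr).
\end{equation}
Here the cochains of arity $0$ take values in $V(S)$, and the others in $V(S\otimes R)$.

If $S$ is a test algebra, then $V(S\boxtimes R)$ is the semidirect product of $V(R)$ with the ideal $V(S\otimes R^+)$. Hence \eqref{Z} is a dg Lie algebra, natural in $S$, under
\[
[f,g](x_1,\dots,x_n)=\sum_{I\sqcup J}\pm[f(x_I),g(x_J)].
\]
This operation applies two cochains to complementary sets of inputs and takes the chiral bracket of the results. It is the \textbf{cup product} of \cite[Section 3.1]{Tam02}, and it makes $\cZ(V)$ an object of $\hV$.

Let $S'$ be another test algebra, let $f\in\cZ(V)(S)$, and let $g_1,\dots,g_r\in\cZ(V)(S')$ with $r\geq 1$. The \textbf{chiral brace} $f\{g_1,\dots,g_r\}\in\cZ(V)(S\otimes S')$ is
\[
f\{g_1,\dots,g_r\}(x_1,\dots,x_n)=\sum_{I_0\sqcup\dots\sqcup I_r}\pm f\bigl(g_1(x_{I_1}),\dots,g_r(x_{I_r}),x_{I_0}\bigr),
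\]
where $f$ is evaluated on the test algebra $S'\boxtimes R$. For $r=1$, only one element of $S'$ enters \eqref{tilde}, so the product of $S'$ plays no role. In this case $f$ is extended $S'$-linearly in its first argument and composed with $g_1$. This is the brace of \cite{Tam02}, whose commutator is by definition the $*$-Lie bracket of the deformation complex.

\begin{theorem}\label{main}
Let $V$ be a dg vertex algebra and write $\cZ=\cZ(V)$.
\begin{enumerate}
\item There is an element $a\in\Mul(\cZ,V;V)$ whose non-zero components are $a(x)=x$ and $a(f,x_1,\dots,x_n)=f(x_1,\dots,x_n)$, $n\geq0$. For all $W_1,\dots,W_k\in\hV$, the map
\[
\Mul(W_1,\dots,W_k;\cZ)\longrightarrow\Mul(W_1,\dots,W_k,V;V)\times_{\Mul(V;V)}\{\id_V\},\qquad\varphi\mapsto a\circ(\varphi,\id_V),
\]
is a homotopy equivalence and is bijective on vertices. The fiber on the right is a homotopy fiber.
\item There is an element $m\in\Mul(\cZ,\cZ;\cZ)$ whose non-zero components are
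\[
m(f)=f,\qquad m(g)=g,\qquad m(f,g_1,\dots,g_r)=f\{g_1,\dots,g_r\},
\]
where $f$ belongs to the first factor and the $g$'s to the second. It makes $\cZ$ an $\E_1$-algebra in $\hV$, and $a$ makes $V$ a left module over it.
\end{enumerate}
\end{theorem}

\begin{proof}
Abbreviate $(W_1,\dots,W_k)$ to $W$. The restriction $\g(W,V;V)\to\g(V;V)$ is a split surjection of filtered dg Lie algebras, so by (a) it induces a Kan fibration. Its fiber over $\id_V$ is $\MC_\bullet(\mathfrak{k})$, where $\mathfrak{k}$ is the kernel with differential twisted by $\id_V$.

Put $S=S_1\boxtimes\dots\boxtimes S_k$. A component with at least one input from $W$ takes values in the ideal $V(S\otimes R^+)$. Hence
\[
\mathfrak{k}=\prod_{l\geq1,\,n\geq0}\Nat_{S_1,\dots,S_k,R}\Bigl(\Sym^l\bigl(\textstyle\bigoplus_jW_j(S_j)[1]\bigr)\otimes\Sym^n(V(R)[1]),\ V(S\otimes R^+)\Bigr).
\]
By adjunction and \eqref{Z}, this is $\g(W;\cZ)$. The identification respects brackets, since both are given by convolution. It respects differentials, since twisting by $\id_V$ adds exactly the term of the Chevalley--Eilenberg differential in which $V(R)$ acts on the coefficients. We obtain a bijection on Maurer--Cartan elements, compatible with precomposition in $W$. The element corresponding to $\id_\cZ$ is $a$, so the bijection is $\varphi\mapsto a\circ(\varphi,\id_V)$.

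On higher simplices the two sides differ only in their completions: $\g(W;\cZ)$ is filtered by $l$, and $\mathfrak{k}$ by $l+n$. The map in (1) is the comparison between them. Since $C^*(\Delta^p)$ is finite dimensional, the comparison is an isomorphism on the subcomplexes $\gamma_\bullet$. By (c) it is a homotopy equivalence.

For (2), the composite $a\circ(\id_\cZ,a)\in\Mul(\cZ,\cZ,V;V)$ restricts to $\id_V$. By (1) it equals $a\circ(m,\id_V)$ for a unique $m$. In terms of generating series $f(x)=\sum_nf(x,\dots,x)/n!$, the action is $x\mapsto x+f(x)$, and the composite is
\[
x\longmapsto x+g(x)+f\bigl(x+g(x)\bigr).
\]
Expanding the last term gives the stated components of $m$. Both $m\circ(m,\id)$ and $m\circ(\id,m)$ correspond to the threefold action on $V$, so they are equal. The formula for $m$ shows that the nullary operation is a two-sided unit. Thus $(\cZ,V)$ is a strictly associative algebra with a module in our simplicial operad. Passing to operadic nerves proves (2).
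\end{proof}

Suppose that $V$ is unital. A cochain is \textbf{normalized} if it vanishes whenever one of its arguments has the form $r\otimes\mathbf{1}$. Such an element acts on $V(R)$ and on the coefficients through the derivation $r_{(0)}$ of $R$. By \eqref{tilde}, every cochain commutes with derivations of $R$. The differential therefore preserves normalized cochains, and we write $N^*(V,M)\subset C^*(V,M)$ for the resulting subcomplex when $M$ is a unital module. The formulas for the cup product and the braces also preserve normalized cochains. Hence the \textbf{normalized deformation complex}
\[
\cN(V)\colon S\mapsto N^*(V,S\otimes V),
\]
which is the version used by Tamarkin, is an $\E_1$-subalgebra of $\cZ(V)$.

\subsection{Comparison to Lurie's center}

Call a generalized homotopy vertex algebra $T$ \textbf{tame} if the map
\[
\textstyle\bigoplus_{\mathbb{N}}T(\kk[\p])\longrightarrow T\bigl(\bigoplus_{\mathbb{N}}\kk[\p]\bigr)
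\]
is a quasi-isomorphism. This is automatic if $T$ is a complex of $\p$-modules. The underlying complex of $T$ is $T(\kk[\p])$, with $\p$ acting as $-T(\p)$.

\begin{proposition}\label{tame}
For every tame $T$ there is a morphism $T^\flat\to T$ with $T^\flat\in\cV$, which is a quasi-isomorphism on underlying complexes and induces equivalences
\[
\Mul(W_1,\dots,W_k;T^\flat)\simeq\Mul(W_1,\dots,W_k;T)\qquad\text{for all }W_j\in\cV.
\]
The assignment $T\mapsto T^\flat$ extends to a map of $\infty$-operads from the full suboperad of tame objects to $\cV$. In particular, it preserves $\E_1$-algebras and their modules.
\end{proposition}

\begin{proof}
Choose a complex $L$ of free $\p$-modules with a quasi-isomorphism $L\to T(\kk[\p])$. An element of $S$ is a map $\kk[\p]\to S$, so we obtain a natural map $\varphi\colon L(S)\to T(S)$. By tameness, it is a quasi-isomorphism on free test modules. By Lemma \ref{exact}(2), the map
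\[
P^{\mathrm{ch}}(L[1],\dots,L[1];L)^{\Sigma_n}\longrightarrow P^{\mathrm{ch}}(L[1],\dots,L[1];T)^{\Sigma_n}
\]
has acyclic cone. We construct a structure $Q$ on $L$ and a morphism $u\colon L\to T$ extending $\varphi$ by induction on arity. As in the proof of Theorem \ref{tensor}, the lowest components of $Q^2$ and $Q_Tu-uQ$ form a cocycle in this cone, and are removed by correcting $Q$ and $u$ in that arity. Put $T^\flat=(L,Q)$. Lemma \ref{exact}(2) and (b), applied to the arity filtration, give the displayed equivalences.

These equivalences say that $\cV^\otimes$ is coreflective in the $\infty$-category of operators on tame objects. The counits are the morphisms $(T_1^\flat,\dots,T_n^\flat)\to(T_1,\dots,T_n)$, which lie over identity maps of pointed finite sets. The right adjoint therefore commutes with the projection to pointed finite sets. It preserves inert morphisms, since it is computed one entry at a time.
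\end{proof}

Recall from \cite[Section 5.3.1]{HA} that a center of $V\in\cV$ is a final object among $\E_1$-algebras in $\cV$ acting on $V$. The unit of $\cV$ is initial, so a centralizer of $\id_V$ is an object representing the functor that sends $W$ to the space of retractions of $V\to W\boxtimes V$. Here $\boxtimes$ denotes the product of Theorem \ref{tensor}. By \cite[Proposition 5.3.1.8]{HA}, an $\E_1$-algebra acting on $V$ is a center if its action map exhibits it as a centralizer of $\id_V$.

\begin{corollary}\label{lurie}
Let $V$ be a dg vertex algebra that is free as a $\p$-module. If $\cZ(V)$ is tame, then $\cZ(V)^\flat$ is a center of $V$ in $\cV$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}(2) and Proposition \ref{tame}, $\cZ(V)^\flat$ is an $\E_1$-algebra acting on $V^\flat\simeq V$. By Theorem \ref{tensor}, the space of retractions of $V\to W\boxtimes V$ is the fiber of $\Mul(W,V;V)\to\Mul(V;V)$ over $\id_V$. The action identifies this fiber with $\Mul(W;\cZ(V))\simeq\Mul(W;\cZ(V)^\flat)$.
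\end{proof}

\subsection{Examples}\label{examples}

A unital vertex algebra $V$ in degree $0$ is of \textbf{PBW type} if it has an exhaustive filtration by $\p$-submodules $\kk\mathbf{1}=F_0\subset F_1\subset\cdots$ such that
\begin{itemize}
\item $(F_a)_{(n)}F_b\subset F_{a+b}$ for all $n\in\mathbb{Z}$, and
\item $\operatorname{gr}V$ is the commutative vertex algebra $\Sym(K)$, where $K=\kk[\p]\otimes E$ and $E$ is finite dimensional of positive weights.
\end{itemize}
This holds if $V$ is freely generated by finitely many fields with conformal weights in $\frac12\mathbb{Z}_{>0}$: filter monomials by twice the sum of the weights of their generators, ignoring derivatives. In particular, it holds for free commutative vertex algebras, $\beta\gamma$-systems, and the universal affine, Virasoro and W-algebras.

\begin{proposition}\label{pbw}
If $V$ is of PBW type, then the cohomology of $N^*(V,M)$ commutes with direct sums of modules $M$ concentrated in degree $0$.
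\end{proposition}

\begin{proof}
Let $N_p\subset N^*(V,M)$ consist of the cochains that vanish on $F_{a_1}\otimes\dots\otimes F_{a_n}$ whenever $\sum a_i<p$. These subcomplexes form a complete decreasing filtration, and $N_0/N_1=h(M)$. The $\p$-module $B=\Sym^{>0}(K)$ is free in each weight, so the filtration of $V/\kk\mathbf{1}$ splits $\p$-linearly. Every input has weight at least $1$, so the terms of the differential in which $V$ acts on $M$ raise $p$. Thus for $p\geq1$ the quotient $N_p/N_{p+1}$ is the weight $p$ part of $\g(B;M)$, where $M$ has zero brackets.

The part of $\g(B;M)$ of polynomial degree $d$ in $K$ consists of the $\Sigma_d$-invariants in the multilinear part of $\g(K^{\boxtimes d};M)$, where $K$ has zero product. Applying the quasi-isomorphism \eqref{restr} $d-1$ times shows that the equivariant restriction map
\[
\g(K^{\boxtimes d};M)\to\g(K,\dots,K;M)
\]
is a quasi-isomorphism. The multilinear part of its target is
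\[
P^*(K[1],\dots,K[1];M)=\Hom\bigl(E[1]^{\otimes d},M(\Lambda_d)\bigr).
\]
This is concentrated in degree $d$ and commutes with direct sums in $M$.

If $c$ is the largest weight of $E$, only $p/c\leq d\leq p$ contribute to weight $p$. So the cohomology of $N_p/N_{p+1}$ commutes with direct sums and vanishes in degrees below $p/c$. By completeness, the cohomology of $N_p$ also vanishes in those degrees. Hence $H^i(N_0)=H^i(N_0/N_p)$ for $p>c(i+1)$, independently of $M$. The five lemma finishes the proof.
\end{proof}

\begin{corollary}\label{pbwcor}
Let $V$ be of PBW type. Then $\cN(V)^\flat$ is an $\E_1$-algebra in $\cV$ acting on $V^\flat$, and $\cN(V)^\flat\to\cN(V)$ is a morphism of $\E_1$-algebras which is a quasi-isomorphism on underlying complexes. If $V=V_0^+$, then $\cZ(V_0)^\flat$ is a center of $V_0$ in $\cV$.
\end{corollary}

\begin{proof}
Proposition \ref{pbw} shows that $\cN(V)$ is tame, so Proposition \ref{tame} applies. In the augmented case, $V_0\cong V/\kk\mathbf{1}$ is free and $\cZ(V_0)(S)=N^*(V,S\otimes V_0)$. Hence $\cZ(V_0)$ is tame, and Corollary \ref{lurie} applies.
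\end{proof}

Finally, let $\kk=\mathbb{C}$ and let $A_N=\mathbb{C}[\p^l\phi^i\mid 1\le i\le N,\ l\geq0]$ be the free commutative vertex algebra. The c-Gerstenhaber algebra that Tamarkin attaches to it \cite[Section 3.2]{Tam02} is the algebra of \textbf{chiral polyvector fields}
\[
G_N=\mathbb{C}[\p^l\phi^i,\p^l\theta_i],\qquad|\phi^i|=0,\quad|\theta_i|=1,\quad\{\theta_i{}_\lambda\phi^j\}=\delta_i^j ,
\]
with $\{\phi^i{}_\lambda\phi^j\}=\{\theta_i{}_\lambda\theta_j\}=0$. In terms of minimal models, his conjecture predicts a homotopy c-Gerstenhaber structure on $G_N$ whose $*$-Lie part governs the deformations of $A_N$. We combine Theorem \ref{intrinsic} with the following result.

\begin{theorem}[{Khan \cite[Theorem 1.1]{Kha}}]\label{khan}
For $N\geq6$, the dg Lie algebra $C^*(A_N,A_N)[1]$ is not formal.
\end{theorem}

\begin{corollary}\label{false}
Let $N\geq6$. There is no minimal homotopy c-Gerstenhaber structure on $G_N$, extending its product and bracket, for which the $L_\infty$-algebra $h(G_N)[1]$ is quasi-isomorphic to $C^*(A_N,A_N)[1]$.
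\end{corollary}

\begin{proof}
By Theorem \ref{intrinsic}, the $L_\infty$-algebra $h(G_N)[1]$ is formal for every such structure. Now apply Theorem \ref{khan}.
\end{proof}

\appendix
\section{Intrinsic formality of chiral polyvector fields}\label{app}

Let $G$ be a $\p$-module and let $\mathfrak{c}(G)$ be the cofree conilpotent Lie coalgebra on $G[1]$. We call its elements words. If $G$ is only a graded vector space, homotopy Gerstenhaber structures on $G$ are the Maurer--Cartan elements in a graded Lie algebra of symmetric multilinear maps from words to $G$ \cite{Tam98}. Replacing multilinear maps by $*$-operations gives
\[
\fD=\prod_{r\geq1}P^*\bigl(\mathfrak{c}(G)[1],\dots,\mathfrak{c}(G)[1];G[2]\bigr)^{\Sigma_r}=\prod_{n\geq r\geq1}\fD^{r,n},
\]
where $r$ counts words and $n$ counts letters. The bracket is given by the usual formula. The inner operation is applied to subwords, and its output is merged with the remaining letters of those words. This makes sense because a $*$-operation from $(M_i)$ to $G$ extends canonically to one from $(M_i\otimes N_i)$ to $G\otimes\bigotimes N_i$. The construction is the version of the classical operations of \cite[Section 1.4]{BD} and \cite{BDHK} with a bracket of degree $-1$. The Lie algebra $\fD$ is bigraded by $(r-1,n-1)$.

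A \textbf{minimal homotopy c-Gerstenhaber structure} is an element $X=\sum_{n\geq2}X_n\in\fD$ of degree one with $[X,X]=0$, where $X_n$ has $n$ letters. Its binary part is $X_2=\mu+\beta$, with $\mu\in\fD^{1,2}$ a commutative product and $\beta\in\fD^{2,2}$ a $\lambda$-bracket. Projecting onto $\prod_r\fD^{r,r}$ and applying $h$ is a morphism of graded Lie algebras from $\fD$ to the coderivations of $\Sym(h(G)[2])$. In particular, $X$ induces an $L_\infty$-structure on $h(G)[1]$.

\begin{theorem}\label{intrinsic}
Every minimal homotopy c-Gerstenhaber structure on $G=G_N$ extending its product and bracket is gauge equivalent to its binary part. In particular, the induced $L_\infty$-algebra $h(G)[1]$ is formal.
\end{theorem}

The first half of the next lemma is an odd version of the comparison between classical and variational Poisson cohomology in \cite{BDHKV}.

\begin{lemma}\label{vanish}
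The complex $(\fD,[\mu+\beta,-])$ has no cohomology with $n\geq2$ letters.
\end{lemma}

\begin{proof}
Write $G=\Sym(K)$ with $K=\kk[\p]\otimes E$, where $E$ is spanned by the $\phi^i$ and $\theta_i$. The differential $[\mu,-]$ preserves $r$ and is the Harrison differential in each word. More precisely, let the $i$th copy of $G$ act on $G(\Lambda_r)$ by $g\mapsto\sum_l\frac1{l!}(\p^lg)(\p/\p\lambda_i)^l$. Up to shifts, $(\fD^{r,\bullet},[\mu,-])$ is the complex of $\Sigma_r$-invariant, $G^{\otimes r}$-linear, sesquilinear maps
\[
\bigl(G\otimes\mathfrak{c}(G)\bigr)^{\otimes r}\longrightarrow G(\Lambda_r),
\]
where $G\otimes\mathfrak{c}(G)$ is the Harrison chain complex.

Since $G$ is free graded commutative, the map $G\otimes\mathfrak{c}(G)\to G\otimes K[1]$ to K\"ahler differentials is a quasi-isomorphism. Its cone is an exact complex of free $G$-modules in the category of Schur functors of $K$, bounded on one side by word length. This category is semisimple in characteristic $0$, so free $G$-modules in it are projective. The cone therefore has a $G$-linear contraction that is natural in $K$. By naturality, the contraction commutes with $\p$. It follows that the cohomology of $[\mu,-]$ is concentrated in $n=r$. There it consists of multiderivations, and up to a shift it equals
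\[
P^*(K[2],\dots,K[2];G)^{\Sigma_r}=h\bigl(G\otimes\Sym^r(K^\vee[-2])\bigr),\qquad K^\vee=\kk[\p]\otimes E^* .
\]

The brackets of generators are constants, and they define a non-degenerate pairing on $E$. So $[\beta,-]$ is induced on these spaces by the derivation of $\Sym(K\oplus K^\vee[-2])$ that commutes with $\p$, kills $K^\vee$, and maps $E$ isomorphically onto $E^*$ through this pairing. The inverse isomorphism defines a derivation in the other direction, which also commutes with $\p$. Their graded commutator is multiplication by the polynomial degree. Hence the complex obtained by applying $h$ is exact for $r\geq1$, if the term $r=0$ is included. Omitting that term creates cohomology only for $r=1$. Each $n$ involves finitely many $r$, so the spectral sequence of the double complex gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intrinsic}]
Suppose that $X=X_2+X_n+X_{n+1}+\cdots$ with $n\geq3$. The equation $[X,X]=0$ gives $[X_2,X_n]=0$. By Lemma \ref{vanish}, $X_n=[X_2,\xi]$ for some $\xi$ of degree zero with $n-1$ letters. The gauge transformation $\exp(\operatorname{ad}\xi)$ removes $X_n$ and changes no term with fewer letters. The product of these transformations converges and takes $X$ to $X_2$. Its image in the automorphisms of $\Sym(h(G)[2])$ is an $L_\infty$-isomorphism from $h(G)[1]$ to a graded Lie algebra with zero differential.
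\end{proof}

\begin{thebibliography}{BDHKV21}
\bibitem[Ban17]{Ban} R.~Bandiera, \emph{Descent of Deligne--Getzler $\infty$-groupoids}, arXiv:1705.02880.
\bibitem[BD04]{BD} A.~Beilinson and V.~Drinfeld, \emph{Chiral algebras}, AMS Colloquium Publications 51, 2004.
\bibitem[BDHK19]{BDHK} B.~Bakalov, A.~De Sole, R.~Heluani and V.~Kac, \emph{An operadic approach to vertex algebra and Poisson vertex algebra cohomology}, Japan. J. Math. 14 (2019).
\bibitem[BDHKV21]{BDHKV} B.~Bakalov, A.~De Sole, R.~Heluani, V.~Kac and V.~Vignoli, \emph{Classical and variational Poisson cohomology}, Japan. J. Math. 16 (2021).
\bibitem[But20]{But} D.~Butson, \emph{Equivariant localization in factorization homology and applications to mathematical physics II: Gauge theory applications}, preprint, 2020.
\bibitem[CDG20]{CDG} K.~Costello, T.~Dimofte and D.~Gaiotto, \emph{Boundary chiral algebras and holomorphic twists}, arXiv:2005.00083.
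\bibitem[DHK24]{DHK} A.~De Sole, R.~Heluani and V.~Kac, \emph{Conformal operads and the basic vertex algebra cohomology complex}, arXiv:2407.05725.
\bibitem[DHR15]{DHR} V.~Dolgushev, A.~Hoffnung and C.~Rogers, \emph{What do homotopy algebras form?}, Adv. Math. 274 (2015).
\bibitem[DR15]{DR} V.~Dolgushev and C.~Rogers, \emph{A version of the Goldman--Millson theorem for filtered $L_\infty$-algebras}, J. Algebra 430 (2015).
\bibitem[Far26]{Far} S.~M.~Farr, \emph{The center is the formal internal automorphism group}, arXiv preprint, October 2026.
\bibitem[FG12]{FG} J.~Francis and D.~Gaitsgory, \emph{Chiral Koszul duality}, Selecta Math. 18 (2012).
\bibitem[Get09]{Get} E.~Getzler, \emph{Lie theory for nilpotent $L_\infty$-algebras}, Ann. of Math. 170 (2009).
\bibitem[GLZ22]{GLZ} Z.~Gui, S.~Li and K.~Zeng, \emph{Quadratic duality for chiral algebras}, arXiv:2212.11252.
\bibitem[Kha26]{Kha} A.~Z.~Khan, \emph{Failure of chiral formality}, arXiv:2612.36115.
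\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.
\bibitem[MS24]{MS} F.~Malikov and V.~Schechtman, \emph{Homotopy chiral algebras}, arXiv:2408.16787.
\bibitem[Roi02]{Roi} M.~Roitman, \emph{Combinatorics of free vertex algebras}, J. Algebra 255 (2002).
\bibitem[Tam98]{Tam98} D.~Tamarkin, \emph{Another proof of M.~Kontsevich formality theorem}, arXiv:math/9803025.
\bibitem[Tam00]{Tam00} D.~Tamarkin, \emph{The deformation complex of a $d$-algebra is a $(d+1)$-algebra}, arXiv:math/0010072.
\bibitem[Tam02]{Tam02} D.~Tamarkin, \emph{Deformations of chiral algebras}, Proceedings of the ICM (Beijing, 2002), Vol.~II, arXiv:math/0304211.
\bibitem[Zen21]{Zen} K.~Zeng, \emph{Monopole operators and bulk-boundary relation in holomorphic topological theories}, arXiv:2111.00955.
\end{thebibliography}
\end{document}
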